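\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}

\newcommand{\X}{{\mathcal X}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\SP}{{\mathsf{SP}}}
\newcommand{\GS}{{\mathsf{N}}}
\newcommand{\NSPACE}{{\mathsf{NSPACE}}}
\newcommand{\DSPACE}{{\mathsf{DSPACE}}}
\newcommand{\PSPACE}{{\mathsf{PSPACE}}}
\newcommand{\alt}{{\mathrm{alt}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\title{Coset enumeration beyond finite $L$-presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We extend coset enumeration to a strictly increasing sequence of classes of
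  recursively presented groups which starts with the finitely $L$-presented
  groups. For each class, we determine the exact complexity of the test on which
  the method rests. In particular, a set of integers $n\geq5$ is the set of
  degrees of the alternating quotients of a finitely $L$-presented group if and
  only if it can be recognized in nondeterministic space $O(n\log n)$. As an
  application, we solve a problem of Bartholdi, Pernak and Rauzy. We also show
  that every group with an indexed language of relations is finitely
  $L$-presented.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
Few properties of a group can be read off algorithmically from a presentation.
The index of a finitely generated subgroup in a finitely presented group is an
exception: whenever it is finite, the method of Todd and Coxeter~\cite{TC36} finds
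it. Groups with infinitely many relations behave differently. Rauzy~\cite{Rau22}
constructed a finitely generated residually finite group with solvable word
problem for which no algorithm decides whether a map from the generators to a
finite group respects the relations.\smallskip

Between these extremes lie the finitely $L$-presented groups of
Bartholdi~\cite{Bar03}, whose relations are produced by iterating finitely many
endomorphisms. The model example is the Grigorchuk group with Lys\"enok's
presentation~\cite{Lys85}. Nilpotent quotients of these groups are
computable~\cite{BEH08}, and Hartung~\cite{Har11} showed that they admit coset
enumeration. His main theorem states that one can decide whether a permutation
representation of degree $n$ is \emph{valid}, that is, whether it satisfies all
relations. His test stores a set of endomorphisms whose size is bounded by
$(n!)^{d}$, where $d$ is the number of generators.\smallskip

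The strongest subsequent result known to us is due to Bartholdi, Pernak and
Rauzy~\cite{BPR25}. They identify the finitely $L$-presented groups with the
groups that have an EDT0L language of relations, and they extend the validity test
from finite targets to finitely presented abelian-by-nilpotent groups and to
virtual direct products of hyperbolic groups. They ask which other families of
languages allow such algorithms. They also pose the problem of finding a family of
languages whose groups lie strictly between the finitely $L$-presented and the
recursively presented ones.\smallskip

In this paper, we introduce $L$-presentations of level $k\geq1$; level $1$ gives
the finitely $L$-presented groups. In Sections~\ref{sec:TC} and~\ref{sec:Valid},
we show that coset enumeration works at every level. The validity test runs in
nondeterministic space $O(n\log n)$ at level $1$, and each further level costs one
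exponential (Theorem~\ref{thm:valid}). The main work is the converse in
Section~\ref{sec:Real}: every computation within these bounds can be carried out
by the relations of a single group (Theorem~\ref{thm:real}).\smallskip

In Section~\ref{sec:Apps}, we deduce that the sets of degrees of alternating
quotients of groups of level $k$ are exactly the sets in the corresponding space
class (Theorem~\ref{thm:spec}). Thus the space bounds are optimal, each level
contains new groups, and the problem of~\cite{BPR25} is solved
(Corollary~\ref{cor:hier}). We further show that Hartung's validity problem is
$\PSPACE$-complete for a fixed presentation with one endomorphism, and that it
becomes undecidable for a finitely presented target with solvable word problem
(Theorem~\ref{thm:CA}). Finally, the obvious candidates for the problem
of~\cite{BPR25}, the ET0L and the indexed languages, give no new groups
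(Theorem~\ref{thm:indexed}). All algorithms for finite $L$-presentations therefore
apply to them.\smallskip

Several tools come from elsewhere. Iterated control of parallel rewriting is
studied in~\cite{Asv77,Eng82}, and Lemma~\ref{lem:guide} is a variant of
Engelfriet's results on iterated checking stacks~\cite{Eng91}. The use of
commutators as conjunctions goes back to~\cite{MR65,Bar89}; see~\cite{WW19} for an
application to automaton groups. That $n$ linked nodes can store about $n\log n$
bits is known for pointer machines~\cite{vEB89}. Alternating groups marked by a
$3$-cycle and a long cycle were used by Neumann~\cite{Neu37}, and the idea of
separating classes of presentations by their quotients is taken
from~\cite{Rau22,BPR25}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:Pre}
Permutations act on the right, and $g^h=h^{-1}gh$. Homomorphisms are written on
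the left. We regard a finite family $\Phi$ of endomorphisms as an alphabet, where
different letters may name the same map. A word
$\sigma=\theta_1\cdots\theta_m\in\Phi^*$ names the map
$\theta_1\circ\cdots\circ\theta_m$.

Let $F=F(\X)$ be the free group over a finite set $\X$, let $\Q,\R\subset F$ be
finite, and let $\Phi$ be a finite family of endomorphisms of $F$. For a language
$C\subseteq\Phi^*$, called the \emph{control}, we put
\[
  \la\X\mid\Q\mid\Phi\mid\R\ra_C=F/K,\qquad
  K=\la\,\Q\cup\{\sigma(r)\mid\sigma\in C,\ r\in\R\}\,\ra^F .
\]
The case $C=\Phi^*$ is that of a \emph{finite $L$-presentation}. A homomorphism
$\varphi$ from $F$ to a group is \emph{valid} if $K\leq\ker\varphi$.\medskip

A \emph{rational transduction} is a relation between words which is computed by a
nondeterministic finite automaton with output. Rational transductions are
effectively closed under composition. They include homomorphisms, inverse
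homomorphisms, and intersection or concatenation with a regular language;
see~\cite{Ber79}. Let $\C_0$ be the family of regular languages. Let $\C_{k+1}$
consist of the images under rational transductions of the languages
\begin{equation}\label{eqn:DT0L}
  \{\sigma(y_0)\mid\sigma\in C\},
\end{equation}
where $Y$ is a finite alphabet, $y_0\in Y$, $\Psi$ is a finite family of
endomorphisms of the monoid $Y^*$, and $C\subseteq\Psi^*$ lies in $\C_k$. Each
$\C_k$ is closed under rational transductions. Its members are specified by finite
data, from which they can be recursively enumerated. A presentation has
\emph{level $k$} if its control lies in $\C_{k-1}$. A group has level $k$ if it
admits such a presentation.

\begin{example}
  The group with generators $a,t$ and relations $[a,a^{t^m}]$, for $m=2^{2^j}$ and
  $j\geq0$, has level $2$. It is
  $\la\{a,t,u\}\mid\{ut^{-1}\}\mid\{\theta\}\mid\{[a,a^u]\}\ra_C$, where $\theta$
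  fixes $a$ and $t$ and squares $u$, and where
  $C=\{\theta^{2^j}\mid j\geq0\}\in\C_1$.
\end{example}

\begin{lemma}\label{lem:copy}
  If $C\in\C_k$ and $\#$ is a new letter, then $C$ and
  $\{(v\#)^j\mid v\in C,\ j\geq0\}$ lie in $\C_{k+1}$. In particular, groups of
  level $k$ have level $k+1$.
\end{lemma}
\begin{proof}
  Take new letters $V,W$ and the endomorphisms
  $\theta_\alpha\colon V\mapsto V\alpha$ and $\eta\colon W\mapsto WV\#$, each
  fixing all other letters. For $v=\alpha_1\cdots\alpha_m$, the word
  $\theta_{\alpha_1}\cdots\theta_{\alpha_m}\eta^j$ maps $W$ to $W(Vv\#)^j$. These
  words, for $v\in C$ and $j\geq 0$, form a language in $\C_k$. Erasing $V$ and
  $W$ gives the second language, and $C$ is a rational transduction of it.
\end{proof}

The next lemma also follows from~\cite{Asv77,BPR25}. We will use the form of its
proof.
\begin{lemma}\label{lem:reg}
  A presentation of level $1$ can be effectively converted into a finite
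  $L$-presentation of the same group.
\end{lemma}
\begin{proof}
  Take a deterministic automaton for $C$ with initial state $q_0$. For each state
  $q$, take a copy $\X_q$ of $\X$, and write $w_q$ for the copy of $w\in F$. An
  edge $e$ from $q$ to $q'$ with label $\theta$ defines an endomorphism by
  $x_{q'}\mapsto\theta(x)_q$ and $x_p\mapsto1$ for $p\neq q'$. A sequence of edges
  maps $r_{q'}$ to $\sigma(r)_q$ if it is a path from $q$ to $q'$ with label
  $\sigma$. If it is not a path ending in $q'$, it maps $r_{q'}$ to $1$. Now take
  as fixed relations the copy $\Q_{q_0}$ and all $x_q$ with $q\neq q_0$, and as
  iterated relations all $r_q$ with $r\in\R$ and $q$ accepting.
\end{proof}

The instances of our decision problems are mostly integers $n$, or tuples of
permutations of degree $n$ with a fixed number of entries. We measure space in
terms of $n$. Put $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$, and define
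\[
  \SP_k=\bigcup_{c\geq1}\NSPACE\bigl(\exp_{k-1}(c\,n\log n)\bigr).
\]
Thus $\SP_1=\NSPACE(n\log n)$. An instance fits into space $O(n\log n)$, so its
encoding does not matter. We use three standard facts for constructible space
bounds~\cite{Pap94}: $\NSPACE(s)$ is closed under complement
(Immerman--Szelepcs\'enyi), $\NSPACE(s)\subseteq\DSPACE(s^2)$ (Savitch), and
$\DSPACE(s)\neq\DSPACE(s')$ for $s=o(s')$. The last fact holds for sets of
integers, by the usual diagonalization.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coset enumeration for groups of level {\boldmath $k$}}\label{sec:TC}
The reduction of coset enumeration to a validity test is that of~\cite{Har11}. Let
$G=F/K$ be given by a presentation of level $k$. Let $E\leq F$ be generated by
finitely many given words, and suppose that $\U=EK/K$ has finite index in $G$.
Denote by $K_\ell$ the normal closure of the relations found in the first $\ell$
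steps of an enumeration of the defining relations. Then $F/K_\ell$ is finitely
presented. If $EK_\ell$ has finite index in $F$, the Todd--Coxeter method computes
the action $\varphi_\ell\colon F\to S_n$ on its cosets.

\begin{lemma}\label{lem:cover}
  We have $EK_\ell=EK$ for all large $\ell$. If $EK_\ell$ has finite index, then
  $EK_\ell=EK$ if and only if $\varphi_\ell$ is valid.
\end{lemma}
\begin{proof}
  The subgroup $EK$ has finite index in $F$, so it is finitely generated. Hence
  the ascending chain $(EK_\ell)$, whose union is $EK$, becomes stationary. The
  kernel of $\varphi_\ell$ is the core of $EK_\ell$. It contains the normal
  subgroup $K$ if and only if $EK_\ell$ does.
\end{proof}

We run the coset enumerations for all $\ell$ in parallel and stop as soon as one
of them returns a valid representation. By Lemma~\ref{lem:cover}, this happens,
and the result is the action of $G$ on the cosets of $\U$. It remains to test
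validity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deciding validity in bounded space}\label{sec:Valid}
Consider a nondeterministic Turing machine with a read-only input and one work
tape, some of whose transitions are labelled by letters. The labels along a
computation \emph{spell} a word. The machine accepts an instance \emph{with guide
$C$} if some accepting computation spells a word in $C$. For a family $\C$ of
languages, let $\GS(s,\C)$ be the class of problems accepted in this way in space
$O(s)$ with a guide in $\C$. Clearly $\GS(s,\C_0)=\NSPACE(s)$.

\begin{lemma}\label{lem:guide}
  For a constructible bound $s\geq n\log n$, we have
  $\GS(s,\C_{k+1})=\bigcup_c\GS(2^{cs},\C_k)$. Consequently,
  $\GS(n\log n,\C_{k-1})=\SP_k$.
\end{lemma}
\begin{proof}
  Let a machine work in space $O(s)$, and let its guide be a rational transduction
  of the language~\eqref{eqn:DT0L}. On a given instance, the configurations of the
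  machine form a finite automaton. Its product with the transducer is a
  nondeterministic automaton over $Y$ with $N=2^{O(s)}$ states, and the instance
  is accepted if and only if this automaton accepts $\sigma(y_0)$ for some
  $\sigma\in C$. After removing empty transitions, the automaton is described by a
  homomorphism $\mu$ from $Y^*$ to the Boolean $N\times N$ matrices. A new machine
  computes the matrices $\mu(y)$ for $y\in Y$. It then repeatedly guesses a letter
  $\theta\in\Psi$, spells it, and replaces $\mu$ by $\mu\circ\theta$. It may
  accept when $\mu(y_0)$ connects an initial state to an accepting state. This
  machine works in space $O(N^2)$ and solves the same problem with guide
  $C\in\C_k$.

  Conversely, let $M$ use at most $T=2^{cs}$ cells and have guide $C\in\C_k$. Let
  $C'$ be the set of all sequences of transitions of $M$ whose labels spell a word
  in $C$. This is an inverse homomorphic image of $C$, so $C'\in\C_k$. A new
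  machine guesses and spells a word $v_1\#\cdots v_T\#$, where each $v_j$ is a
  sequence of transitions. While it spells $v_j$, it follows these transitions
  from the initial configuration, but it records only the state, the two head
  positions, and the content of the $j$-th work cell. It checks that each
  transition fits the state and the input, that the work head stays within the $T$
  cells, and that the transition fits the $j$-th cell whenever the head is there.
  It also checks that the last state is accepting. This needs space $O(s)$. With
  the guide $\{(v\#)^j\mid v\in C',\ j\geq0\}$, which lies in $\C_{k+1}$ by
  Lemma~\ref{lem:copy}, all $v_j$ are equal to one word $v\in C'$. The checks
  succeed if and only if $v$ is an accepting computation of $M$.

  The last assertion follows by induction, since $c\exp_j(x)\leq\exp_j(cx)$ for
  positive integers $c$ and $x$.
\end{proof}

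The following guided machine searches for an iterated relation which is violated
by $\varphi\colon F\to S_n$.
\begin{center}
\begin{minipage}{10cm}
\begin{tabbing}
  {\scshape FindViolation}($\X$, $\Phi$, $\R$, $\varphi$)\\
  \quad\= Set $\psi:=\varphi$.\\
  \>{\bf repeat} any number of times\\
  \>\quad\= Choose $\theta\in\Phi$, spell $\theta$, and set $\psi:=\psi\circ\theta$.\\
  \>{\bf accept} if $\psi(r)\neq1$ for some $r\in\R$.
\end{tabbing}
\end{minipage}
\end{center}

\begin{theorem}\label{thm:valid}
  There is an algorithm which, given a presentation of any level and a
  homomorphism $\varphi\colon F\to S_n$, decides whether $\varphi$ is valid. For a
  fixed presentation of level $k$, this problem lies in $\SP_k$. For finite
  $L$-presentations, it lies in $\PSPACE$ even if the presentation is part of the
  input.
\end{theorem}
\begin{proof}
  The relations in $\Q$ are checked directly. After spelling $\sigma$, the machine
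  {\scshape FindViolation} holds $\psi=\varphi\circ\sigma$. Hence it accepts with
  guide $C$ if and only if $\varphi(\sigma(r))\neq1$ for some $\sigma\in C$ and
  $r\in\R$. It stores only $O(|\X|)$ permutations. Lemma~\ref{lem:guide} and
  closure under complement give the second claim. The conversion in that lemma is
  effective and produces an ordinary machine with a known space bound, which gives
  the first claim. For $C=\Phi^*$ no guide is needed, and Savitch's theorem gives
  the third.
\end{proof}

Together with Section~\ref{sec:TC}, this yields the following.
\begin{corollary}\label{cor:TC}
  There is an algorithm which, given a presentation of any level and finitely many
  generators of a subgroup of finite index, computes the index and the action on
  the cosets. In particular, membership in such a subgroup is decidable.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
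\section{Prescribing the valid permutation representations}\label{sec:Real}
In this section, we prove a converse to Theorem~\ref{thm:valid}. Let $\C$ be any
family of languages which contains the regular languages and is closed under
rational transductions. We first turn programs that compute in a group into
relations, and then we simulate guided machines by such programs.\medskip

A \emph{program} over a finite set $\X_0$ consists of a finite set $Y$ of
\emph{registers} and a finite directed graph with an initial vertex and some
accepting vertices. Each edge carries an instruction of one of the forms
\[
  y:=w,\qquad \text{assume }w\neq1,\qquad \text{spell }\alpha,
\]
where $y\in Y$, $w\in F(\X_0\cup Y)$, and $\alpha$ is a letter. Let
$\varphi\colon F(\X_0)\to A$ be an epimorphism. We execute a path from the initial
vertex by evaluating $\X_0$ through $\varphi$, starting with the value $1\in A$ in
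all registers. The path is a \emph{run} if all assumptions on it are true. The
program \emph{accepts $\varphi$ with guide $C$} if some run ends in an accepting
vertex and spells a word in $C$. We write ``guess $y$'' for a vertex with loops
$y:=yx^{\pm1}$, for $x\in\X_0$. As $\varphi$ is onto, this can put any element of
$A$ into $y$.

\begin{lemma}\label{lem:prog}
  Fix a program over $\X_0$, a guide $C\in\C$, a finite set $\Q_0\subset F(\X_0)$,
  and $a\in F(\X_0)$. There is a quotient $G$ of $\la\X_0\mid\Q_0\ra$ which has a
  presentation with control in $\C$ and the following property. An epimorphism
  $\varphi$ from $F(\X_0)$ onto a non-abelian simple group, with
  $\Q_0\subseteq\ker\varphi$ and $\varphi(a)\neq1$, factors through $G$ if and
  only if the program does not accept $\varphi$ with guide $C$.
\end{lemma}
\begin{proof}
  Add two registers $u$ and $z$, and replace every instruction ``assume $w\neq1$''
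  by ``guess $u$; $z:=[z,w^u]$''. Let $\X=\X_0\cup Y\cup\{u,z\}$, and let $\Phi$
  be the set of edges of the new graph. An edge $y:=w$ names the endomorphism
  which maps $y$ to $w$ and fixes all other generators. A spelling edge names the
  identity. Let $C'\subseteq\Phi^*$ consist of the paths from the initial vertex
  to an accepting vertex which spell a word in $C$. This is a rational
  transduction of $C$. Put
  \[
    G=\la\X\mid\Q_0\cup Y\cup\{u,za^{-1}\}\mid\Phi\mid\{z\}\ra_{C'}.
  \]
  The fixed relations show that $\X_0$ generates $G$, and they determine the
  extension of $\varphi$ to $\X$. For a path $\sigma$, the map $\varphi\circ\sigma$
  gives the contents of the registers after executing $\sigma$, where $z$ starts
  with the value $\varphi(a)\neq1$.

  If $z$ is non-trivial at the end, then every tested $w$ was non-trivial, and
  $\sigma$ comes from a run. Conversely, suppose that $z$ and $w$ have non-trivial
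  values. The conjugates of $w$ generate the simple group, whose centre is
  trivial, so $[z,w^u]\neq1$ for some $u$. Hence every run gives a path along
  which $z$ stays non-trivial. Thus $\varphi(\sigma(z))\neq1$ for some
  $\sigma\in C'$ if and only if the program accepts $\varphi$.
\end{proof}

From now on, let $P=A_{11}$ and $a=(1,2,3)\in P$. Let $\X_0$ consist of the
elements of $P$ and further symbols $t_1,\ldots,t_d$, and let $\Q_0$ be the
multiplication table of $P$. An epimorphism $\varphi\colon F(\X_0)\to A_n$ is
\emph{standard} if $n\geq11$ and, after renumbering the points, $\varphi$
restricts on $P$ to the natural inclusion $A_{11}\leq A_n$.

\begin{lemma}\label{lem:std}
  Let $\varphi\colon F(\X_0)\to A_n$ be an epimorphism with
  $\Q_0\subseteq\ker\varphi$ and $b=\varphi(a)\neq1$. Then $\varphi$ is standard
  if and only if $(bb^g)^{30}=1$ for all $g\in A_n$.
\end{lemma}
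\begin{proof}
  A product of two $3$-cycles has order $1$, $2$, $3$ or $5$, so the condition is
  necessary. Suppose that it holds. The simple group $P$ embeds in $A_n$, so
  $n\geq11$, and $b$ is a product of $j\geq1$ disjoint $3$-cycles.

  If $j=2$, we identify the support of $b$ and one fixed point with $\Z/7$, so
  that $b$ acts as $x\mapsto2x$. Let $b'$ act there as $x\mapsto4x+1$. If
  $j\geq3$, we identify three cycles of $b$ with $(\Z/3)^2$, so that $b$ acts as
  $(x,y)\mapsto(x+1,y)$. Let $b'$ act there as $(x,y)\mapsto(x,y+\epsilon_x)$,
  where $(\epsilon_0,\epsilon_1,\epsilon_2)=(1,1,2)$. In both cases, let $b'$
  agree with $b^{-1}$ on the remaining points. Then $b'$ has the cycle type of
  $b$. This type has two cycles of equal length, so $b'$ is conjugate to $b$ in
  $A_n$. But $bb'$ has order $7$ or $9$, a contradiction.

  Hence $b$ is a $3$-cycle, and the image of $P$ is generated by $3$-cycles. Such
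  a group is the direct product of the alternating groups on its non-trivial
  orbits. Being isomorphic to $A_{11}$, it is the alternating group on eleven of
  the points. Since every automorphism of $A_{11}$ is induced by $S_{11}$, the map
  $\varphi$ is standard.
\end{proof}

\begin{theorem}\label{thm:real}
  Let $\NN\in\GS(n\log n,\C)$ be a set of maps $\X_0\to S_n$, with $n$ varying,
  which is closed under conjugation. There is a quotient $G$ of
  $\la\X_0\mid\Q_0\ra$ which has a presentation with control in $\C$ and the
  following property. For $n\geq5$, an epimorphism $\varphi\colon F(\X_0)\to A_n$
  with $\varphi(a)\neq1$ factors through $G$ if and only if $\varphi$ is standard
  and does not lie in $\NN$.
\end{theorem}
\begin{proof}
  Let the machine $M$ accept $\NN$ in space $O(n\log n)$ with guide $C\in\C$. We
  may assume that $C\neq\emptyset$; otherwise we use a machine that never accepts.
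  By Lemma~\ref{lem:prog}, it suffices to write a program which, among the
  epimorphisms with $\Q_0\subseteq\ker\varphi$ and $\varphi(a)\neq1$, accepts
  exactly those that are not standard or lie in $\NN$.

  The program has two branches. The first guesses $g$, assumes $(aa^g)^{30}\neq1$,
  spells an arbitrary word, and accepts. By Lemma~\ref{lem:std}, it accepts
  exactly the non-standard epimorphisms. For the second branch, we may therefore
  suppose that $\varphi$ is standard and that $P$ acts naturally on the points
  $1,\ldots,11$. We construct this branch in four steps. Any bounded amount of
  information can be kept in the vertices of the graph.\smallskip

  \emph{Step 1: Pointers.} A register $y$ represents the point $1^y$; we then call
  it a \emph{pointer}. Put $c_i=(1,2i,2i+1)\in P$ for $1\leq i\leq5$. Two
  $3$-cycles commute if and only if their supports are equal or disjoint. If a
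  $3$-cycle moves $1$, its support meets the supports of all $c_i$ and equals at
  most one of them. If it fixes $1$, its support meets at most three of them.
  Hence a $3$-cycle moves $1$ if and only if it fails to commute with at least
  four of the $c_i$. The supports of $c_1^y$ and $c_2^y$ meet exactly in $1^y$.
  Thus $1^y=1$ holds if and only if both $c_1^y$ and $c_2^y$ move $1$. This is a
  disjunction of conjunctions of conditions $[c_i,c_j^y]\neq1$, so a program can
  assume it.

  Applying this to $yy'^{-1}$, we can assume that two pointers $y,y'$ represent
  the same point. To assume that they represent different points, we guess $g$ and
  assume that $1^g=1^y$ and $1^{ag}=1^{y'}$. This is correct because $1^{ag}=2^g$
  and $A_n$ is $2$-transitive. As both outcomes can be assumed, the program can
  branch on the equality of two pointers. The instruction $y:=yg$ applies a
  permutation $g$ to a pointer.

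  A register $g$ and one bit $\epsilon$ represent the permutation
  $g\,(1,2)^\epsilon$. The transposition can be applied to a pointer by comparing
  it with the points $1$ and $2=1^a$. So the program can guess and store a fixed
  number of arbitrary elements of $S_n$, and it can apply them to
  pointers.\smallskip

  \emph{Step 2: An ordering.} Guess $s\in S_n$, and let $O$ be the cycle of $s$
  through the point $1$. A pointer can traverse $O$ and notice its return. For
  each $p\in O$ and $x\in\X_0$, check by a second traversal that
  $p^{\varphi(x)}\in O$, and continue only if all checks succeed. Since the image
  of $\varphi$ is transitive, they succeed if and only if $s$ is an $n$-cycle.
  From now on, we number the points $0,\ldots,n-1$ along $s$. The program can
  compare two pointers in this ordering by a traversal. Using nested loops, it can
  evaluate any fixed first-order statement about the ordering, the pointers and
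  the stored permutations.\smallskip

  \emph{Step 3: Counters.} Order $S_n$ lexicographically by the sequences
  $(0^g,\ldots,(n-1)^g)$. The first element is increasing and the last one is
  decreasing. Moreover, $h$ is the successor of $g$ if and only if there is a
  point $i$ such that $g$ and $h$ agree before $i$, $g$ is decreasing after $i$,
  $h$ is increasing after $i$, $i^g<i^h$, and no $j>i$ satisfies $i^g<j^g<i^h$.
  These are first-order statements. Guessing the new value and checking it, the
  program can therefore increment and decrement a stored permutation, and it can
  test for the first and the last value. With $m$ stored permutations as digits,
  we obtain a counter with values $0,\ldots,(n!)^m-1$. For any constant $c$, a
  fixed $m$ gives $(n!)^m>2^{cn\log n}$ for all $n\geq11$.\smallskip

  \emph{Step 4: The machine.} We may suppose that the input of $M$ consists of
  permutation matrices, and we give it the matrices of the $\varphi(x)$ in the
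  numbering of Step~2. The position of the input head is given by a generator $x$
  and two pointers $p,q$. The entry is read by testing whether $p^{\varphi(x)}=q$.
  The parts of the work tape on the two sides of the head are the digits of two
  integers below $2^{O(n\log n)}$, which we keep in counters. A move of the head
  multiplies one integer by the base, adds a digit to it, and divides the other by
  the base with remainder. As in~\cite{FMR68}, this is done by increments and
  decrements with one auxiliary counter. The program spells the labels of the
  transitions that it simulates, and it accepts when $M$ does.\smallskip

  Thus the second branch accepts $\varphi$ with guide $C$ if and only if a
  conjugate of $\varphi$ lies in $\NN$, that is, if and only if $\varphi\in\NN$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further applications}\label{sec:Apps}

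\subsection{Alternating quotients of groups of level $k$}
For a group $G$, let $\alt(G)$ be the set of all $n\geq5$ such that $G$ maps onto
$A_n$. This set does not depend on a presentation. Decision problems about such
quotients of finitely presented groups are studied in~\cite{BELS19}.

\begin{theorem}\label{thm:spec}
  Let $k\geq1$ and $S\subseteq\{5,6,\ldots\}$. There is a group $G$ of level $k$
  with $\alt(G)=S$ if and only if $S\in\SP_k$. In particular, there is a finitely
  $L$-presented group with $\alt(G)=S$ if and only if $S\in\NSPACE(n\log n)$.
\end{theorem}
\begin{proof}
  Let $G$ have level $k$. Given $n$, we guess $\varphi\colon F\to A_n$ and verify
  its validity by Theorem~\ref{thm:valid}. We verify that $\varphi$ is onto by
  running through all $g\in A_n$ and guessing, one factor at a time, a product of
  generators with image $g$. Hence $\alt(G)\in\SP_k$.

  Conversely, let $S\in\SP_k$. Take $d=1$, and let $\NN$ consist of all maps of
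  degree $n\notin S$. By closure under complement and Lemma~\ref{lem:guide}, we
  have $\NN\in\GS(n\log n,\C_{k-1})$. Let $G_0$ be the group of level $k$ given by
  Theorem~\ref{thm:real}. A quotient of $G_0$ in which $a$ is trivial is generated
  by $t_1$, so it is cyclic. Thus $\alt(G_0)$ consists of those $n\in S$ for which
  a standard epimorphism onto $A_n$ exists. There is one for every $n\geq11$: map
  $t_1$ to $(1,2,\ldots,n)$ if $n$ is odd, and to $(2,3,\ldots,n)$ if $n$ is even.
  Hence $\alt(G_0)=\{n\in S\mid n\geq11\}$.

  Let $G$ be the direct product of $G_0$ and the groups $A_n$ with $n\in S$ and
  $n\leq10$. It has level $k$, since we only add generators fixed by $\Phi$ and
  finitely many fixed relations. A non-abelian simple quotient of a direct product
  is a quotient of a factor, so $\alt(G)=S$. The last assertion follows from
  Lemma~\ref{lem:reg}.
\end{proof}

For a family $\C$ of languages, let $\pi(\C)$ be the class of finitely generated
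groups with a language of defining relations in $\C$. The problem posed
in~\cite{BPR25} asks for a family $\C$ with
$\pi(\mathrm{EDT0L})\subsetneq\pi(\C)\subsetneq\pi(\mathrm{RE})$, where RE denotes
the recursively enumerable languages.

\begin{corollary}\label{cor:hier}
  For every $k\geq1$, there is a group of level $k+1$ whose finite quotients
  differ from those of every group of level $k$. Moreover,
  \[
    \pi(\mathrm{EDT0L})\subsetneq\pi(\C_2)\subsetneq\pi(\C_4)\subsetneq
    \pi(\C_6)\subsetneq\cdots\subsetneq\pi(\mathrm{RE}),
  \]
  and coset enumeration applies to all groups in the classes $\pi(\C_k)$.
\end{corollary}
\begin{proof}
  By Savitch's theorem, $\SP_k\subseteq\DSPACE(\exp_{k-1}(n^3))$, while
  $\SP_{k+1}$ contains $\DSPACE(\exp_{k-1}(2^n))$. So there is a set of integers
  $n\geq5$ in $\SP_{k+1}\setminus\SP_k$, and Theorem~\ref{thm:spec} gives the
  first claim.

  A group of level $k$ lies in $\pi(\C_k)$. Indeed, this is clear if the control
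  $C$ is empty. Otherwise, lift $\Phi$ to the free monoid over $\X^{\pm1}$, add a
  letter $y_0$ and the endomorphisms $\eta_w\colon y_0\mapsto w$ for
  $w\in\Q\cup\R$, and use in~\eqref{eqn:DT0L} the control
  $\{\eta_q\mid q\in\Q\}\cup C\{\eta_r\mid r\in\R\}$. Conversely, a group in
  $\pi(\C_k)$ has level $k+1$. To see this, add a generator $z$ and the
  endomorphisms $z\mapsto zx$ for $x\in\X^{\pm1}$, put $\Q=\R=\{z\}$, and use the
  language of relations as the control. Since $\pi(\mathrm{EDT0L})$ is the class
  of finitely $L$-presented groups~\cite{BPR25}, the remaining claims follow from
  the first claim and Corollary~\ref{cor:TC}.
\end{proof}

The presentations built above have fixed relations. We do not know whether
Theorem~\ref{thm:spec} remains true for finite $L$-presentations with
$\Q=\emptyset$.

\subsection{Lower bounds for the validity test}
Our first bound concerns the number of iterations which the finitely presented
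covers in Hartung's method may require. The upper bound in it is implicit
in~\cite{Har11}.

\begin{corollary}\label{cor:depth}
  For a finite $L$-presentation, an invalid $\varphi\colon F\to S_n$ violates a
  relation in $\Q$ or a relation $\sigma(r)$ with $|\sigma|<(n!)^{|\X|}$.
  Conversely, for every positive integer $c$ there is a finite $L$-presentation
  such that, for every $n\geq11$, some invalid $\varphi\colon F\to S_n$ satisfies
  $\Q$ and all $\sigma(r)$ with $|\sigma|<(n!)^c$.
\end{corollary}
\begin{proof}
  If $\sigma$ is shortest with $\varphi(\sigma(r))\neq1$, then the maps
  $\varphi\circ\sigma'$, for the prefixes $\sigma'$ of $\sigma$, are distinct.
  This gives the first claim. For the second, take $d=1$ and replace Step~4 in the
  proof of Theorem~\ref{thm:real} by a loop which runs a counter with $c+1$ digits
  from zero to its maximum and then accepts. Every standard $\varphi$ is accepted,
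  but only by runs with at least $(n!)^c$ edges. In the presentation given by
  Lemmas~\ref{lem:prog} and~\ref{lem:reg}, a violated relation $\sigma(r)$ yields
  an accepting run with at most $|\sigma|$ edges.
\end{proof}

\begin{corollary}
  For every $k\geq1$, there is a presentation of level $k$ whose validity problem
  is complete for $\bigcup_c\DSPACE(\exp_{k-1}(n^c))$ under polynomial-time
  reductions.
\end{corollary}
\begin{proof}
  The problem lies in this class by Theorem~\ref{thm:valid}. Choose a complete
  language $L\subseteq\{0,1\}^*$. After padding, it is decidable in space
  $\exp_{k-1}(\ell)$ on words of length $\ell$. Take $d=2$. For such a word $w$,
  let $\varphi_w$ be the standard epimorphism of degree $n=4\ell+11$ which is the
  natural inclusion on $P$ and satisfies
  \[
    t_1\mapsto(1,2,\ldots,n),\qquad t_2\mapsto\prod_{i:\,w_i=1}(3i-2,3i-1,3i).
  \]
  The images of $P$ and $t_1$ generate $A_n$, whose centralizer in $S_n$ is
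  trivial, so different words give non-conjugate maps. Let $\NN$ be the set of
  conjugates of the $\varphi_w$ with $w\notin L$. Trying all words and conjugators
  shows that $\NN\in\SP_k$. In the presentation from Theorem~\ref{thm:real}, the
  extension of $\varphi_w$ determined by the fixed relations is valid if and only
  if $w\in L$.
\end{proof}

At level $1$, hardness occurs already for presentations of the simplest shape. The
same construction shows that a solvable word problem in the target does not
suffice for the quotient algorithms of~\cite{BPR25}.

\begin{theorem}\label{thm:CA}
  There is a finite $L$-presentation
  $\la\X\mid\emptyset\mid\{\sigma\}\mid\{r\}\ra$ for which the validity of
  permutation representations is $\PSPACE$-complete. There is another one of this
  form, and a finitely presented group $H$ with solvable word problem, such that
  the validity of homomorphisms $F\to H$ is undecidable.
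\end{theorem}
\begin{proof}
  Let $M$ be a deterministic one-tape Turing machine. Write its configurations as
  sequences over a finite alphabet $\Delta$, with the state recorded in the
  scanned cell. One step of $M$ is then given by a local rule
  $f\colon\Delta^3\to\Delta$. Identify $\Delta$ with a subset of a direct power
  $A_5^m$, so that the blank is the identity and the last coordinate is
  non-trivial exactly for the letters with an accepting state. Extend $f$
  arbitrarily to $(A_5^m)^3\to A_5^m$. By Maurer and Rhodes~\cite{MR65}, every
  function from a direct power of $A_5$ to $A_5$ is given by a word in the
  variables and in constants from $A_5$. Let $f_1,\ldots,f_m$ be such words for
  the coordinates of $f$.

  Let $\X$ consist of $t$, the entries of $x=(x_1,\ldots,x_m)$, and a generator
  $c_g$ for each constant $g\in A_5$. Let $\sigma$ fix $t$ and the $c_g$, and map
  $x_i$ to $f_i(x^t,x,x^{t^{-1}})$. Put $r=x_m$. For $Z=\Z$ or $Z=\Z/\ell$ and a
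  configuration $u\colon Z\to\Delta$, define an action $\varphi_u$ on the pairs
  $(j,p)\in Z\times\{1,\ldots,5\}$ by
  \[
    (j,p)^t=(j+1,p),\qquad (j,p)^{c_g}=(j,p^g),\qquad
    (j,p)^{x_i}=(j,p^{u(j)_i}).
  \]
  Then $\varphi_u\circ\sigma=\varphi_{u'}$, where $u'$ is the next configuration.
  Hence $\varphi_u$ is valid if and only if $M$ does not reach an accepting state
  from $u$.

  For the first claim, let $M$ decide a $\PSPACE$-complete language without
  leaving its input, which is enclosed in end markers. Take $Z=\Z/\ell$, where
  $\ell$ is the length of the marked input, and use Theorem~\ref{thm:valid} for
  the upper bound.

  For the second, let $M$ accept an undecidable language and take $Z=\Z$. The set
  $\Z\times\{1,\ldots,5\}$ is a union of ten rays. Let $H$ be the group of
  permutations which, outside a finite set, map each ray into some ray by a
  translation. It contains Houghton's group on ten rays with finite index, so it
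  is finitely presented~\cite{Bro87}. Its elements have finite descriptions which
  can be multiplied and compared effectively. So its word problem is solvable, and
  a word representing a given element can be found by search. Finally,
  $\varphi_u(F)\leq H$ whenever $u$ is blank almost everywhere.
\end{proof}

\subsection{Groups with indexed presentations}
Context-free presentations define only finitely presented groups~\cite{BPR25}. We
prove the analogous statement for the indexed languages of Aho~\cite{Aho68}, which
include the ET0L and the EDT0L languages.

An \emph{indexed grammar} has finite sets $T$ of terminals, $N$ of nonterminals
and $I$ of indices, and a start symbol $B_0\in N$. Nonterminals carry a stack
$\gamma\in I^*$. For $\alpha\in(T\cup N)^*$, we write $\alpha[\gamma]$ for
$\alpha$ with the stack $\gamma$ attached to each nonterminal. There are finitely
many productions, which apply for all $\gamma$ and have the forms
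\begin{equation}\label{eqn:prod}
  B[\gamma]\to\alpha[\gamma],\qquad B[\gamma]\to B'[\gamma f],\qquad
  B[\gamma f]\to\alpha[\gamma]\qquad(f\in I).
\end{equation}
Let $L(B,\gamma)$ be the set of terminal words derived from $B[\gamma]$. The
grammar generates $L(B_0,\varepsilon)$, where $\varepsilon$ is the empty stack. We
use that emptiness of indexed languages is decidable~\cite{Aho68}, and that the
reachable configurations of a pushdown system form a computable regular
set~\cite{Buc64}.

\begin{theorem}\label{thm:indexed}
  From an indexed grammar for a language $L$ over $\X^{\pm1}$, one can compute a
  finite $L$-presentation of $\la\X\mid L\ra$. Hence
  $\pi(\mathrm{EDT0L})=\pi(\mathrm{ET0L})=\pi(\mathrm{Indexed})$.
\end{theorem}
\begin{proof}
  We may assume that $L\neq\emptyset$. Put
  $\Pi(\gamma)=\{B\mid L(B,\gamma)\neq\emptyset\}$. Cut a derivation tree of
  $B[\gamma f]$ wherever the stack first drops to $\gamma$. This shows that
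  $B\in\Pi(\gamma f)$ if and only if $B[f]$ derives a word $\alpha[\varepsilon]$
  with $\alpha\in(T\cup\Pi(\gamma))^*$ without rewriting a nonterminal with empty
  stack. The condition depends only on $B$, $f$ and $\Pi=\Pi(\gamma)$. It is an
  emptiness problem for an indexed grammar, so we can decide it and, if it holds,
  find such a word $\alpha_{B,f,\Pi}$. In particular, a finite automaton computes
  $\Pi(\gamma)$ from $\gamma$.

  We define representatives $\bar B(\gamma)\in L(B,\gamma)$ for
  $B\in\Pi(\gamma)$. Choose $\bar B(\varepsilon)$ by search. Obtain
  $\bar B(\gamma f)$ from $\alpha_{B,f,\Pi(\gamma)}$ by replacing each nonterminal
  $B'$ with $\bar B'(\gamma)$.

  Call $B[\gamma]$ \emph{useful} if it occurs in a derivation of a word in $L$.
  Call an instance of a production \emph{useful} if its left side is useful and
  each nonterminal on its right side derives a terminal word. The useful
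  $B[\gamma]$ are those reached from $B_0[\varepsilon]$ by repeatedly passing from
  the left side of a useful instance to a nonterminal on its right side. If we
  decorate each stack entry with the value of $\Pi$ on the stack below it, these
  steps form a pushdown system. Hence, for each $B$, the stacks $\gamma$ for which
  $B[\gamma]$ is useful form a computable regular set.

  Let $K$ be the normal closure of $L$ in $F$. Let $K'$ be the normal closure of
  $\bar B_0(\varepsilon)$ and of the words $v^{-1}w$, where $v$ and $w$ are the
  two sides of a useful instance with all nonterminals replaced by their
  representatives. We claim that $K=K'$. If $B[\gamma]$ is useful, there are words
  $u_1,u_2$ with $u_1L(B,\gamma)u_2\subseteq L$, so all words in $L(B,\gamma)$ are
  congruent modulo $K$. For an instance with left side $B[\gamma]$, both $v$ and
  $w$ lie in $L(B,\gamma)$. Thus $K'\leq K$. Conversely, induction on derivation
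  trees shows that, for useful $B[\gamma]$, every word in $L(B,\gamma)$ is
  congruent to $\bar B(\gamma)$ modulo $K'$. Thus $L\subseteq K'$.

  It remains to describe $K'$ by a presentation of level $1$. Take the generators
  $\X\cup N\cup\{z\}$. The fixed relations are $z=1$, $B=\bar B(\varepsilon)$ for
  $B\in\Pi(\varepsilon)$, and $B=1$ for the other $B\in N$. Let $\theta_{f,\Pi}$
  fix $\X$ and $z$, and map $B$ to $\alpha_{B,f,\Pi}$, or to $1$ if that word is
  undefined. For $\gamma=f_1\cdots f_m$, put
  \[
    \theta_\gamma=\theta_{f_1,\Pi(\varepsilon)}\,\theta_{f_2,\Pi(f_1)}\cdots
    \theta_{f_m,\Pi(f_1\cdots f_{m-1})}.
  \]
  By induction, $\theta_\gamma(B)=\bar B(\gamma)$ modulo the fixed relations for
  all $B\in\Pi(\gamma)$. So the word $v^{-1}w$ of a useful instance
  of~\eqref{eqn:prod} equals $\theta_\gamma(\rho)$, where $\rho$ is, respectively,
  \[
    B^{-1}\alpha,\qquad B^{-1}\theta_{f,\Pi(\gamma)}(B'),\qquad
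    \theta_{f,\Pi(\gamma)}(B)^{-1}\alpha .
  \]
  The relation $\bar B_0(\varepsilon)$ arises from $\rho=B_0$ and
  $\gamma=\varepsilon$. Only finitely many words $\rho$ occur. For each of them,
  the required stacks $\gamma$ form a computable regular set, and hence so do the
  words $\theta_\gamma$. Add the endomorphisms $\eta_\rho\colon z\mapsto\rho$, put
  $\R=\{z\}$, and let the control consist of the required words
  $\theta_\gamma\eta_\rho$. This is a presentation of level $1$ of $F/K'$, and
  Lemma~\ref{lem:reg} completes the proof.
\end{proof}

The conversion keeps the generators $\X$ and expresses each new generator as a
word in them. Therefore coset enumeration, the nilpotent quotient algorithm
of~\cite{BEH08}, and the quotient algorithms of~\cite{BPR25} all apply to groups
given by indexed presentations.

\end{document}
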